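# Modular creative telescoping without Riemann–Roch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Au recently proved a creative telescoping theorem for meromorphic modular forms. The order of the telescoper is bounded by the dimension of the cokernel of Bol's operator. His proof evaluates two dimensions by Riemann–Roch and then compares them. We give a short proof of the full theorem that evaluates neither. It uses only Bol's identity, the compactness of the modular curve and linear algebra. The point is that the conjugated Bol operator is a polynomial in $n$ whose constant term gives the order bound and whose leading term gives finiteness. We also give a direct proof of Au's dimension formula, on which the telescoping theorem no longer depends.

## 1. Introduction

Let $\Gamma\subset \mathrm{SL}_2(\mathbb R)$ be commensurable with $\mathrm{SL}_2(\mathbb Z)$, and let $X=\Gamma\backslash\mathbb H^*$ be its compact modular curve. Let $S\subset X$ be a finite set containing all the cusps. Write $\mathcal M_j^S$ for the space of meromorphic modular forms of weight $j$ on $\Gamma$ with no poles outside $S$. Write $\mathcal M_j$, $\mathcal S_j$, $\mathcal E_j$ for the spaces of holomorphic forms, cusp forms and Eisenstein series.

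Fix an integer $k\ge2$. As in [Au], assume $-I\notin\Gamma$ if $k$ is odd. Put
$$m=k-1,\qquad \delta=\delta_{k,2},\qquad D=\frac1{2\pi i}\frac{d}{d\tau}.$$
Bol's identity [Bo] states that
$$D^m(h|_{2-k}\sigma)=(D^mh)|_k\sigma\qquad\text{for all }\sigma\in\mathrm{SL}_2(\mathbb R).$$
So we may form the quotient
$$H=\mathcal M_k^S\big/D^m\mathcal M_{2-k}^S .$$

The principal result of [Au] is the following.

**Theorem A** (creative telescoping, [Au, Theorem 1.2]). *Let $t\in\mathcal M_0^S$ be nonconstant with divisor supported on $S$, and let $g\in\mathcal M_k^S$. Then $r=\dim H-\delta$ is finite and nonnegative. There are polynomials $p_0,\dots,p_r\in\mathbb C[n]$, not all zero, and an element $R_n\in\mathcal M_{2-k}^S\otimes\mathbb C[n]$ such that*
$$\sum_{j=0}^r p_j(n)\,t^{n+j}g=D^{k-1}(t^nR_n)\qquad\text{for all }n\in\mathbb Z .$$

Thus, with $\mathbf S_n$ the shift in $n$, the nonzero operator $\mathbf L=\sum p_j(n)\mathbf S_n^j$ has order at most $\dim H-\delta_{k,2}$ and satisfies $\mathbf L(t^ng)=D^{k-1}(t^nR_n)$. Au states this over $\mathbb C(n)$, which is equivalent by clearing denominators. That $t$ is nonconstant is the standing hypothesis of [Au, §5]. Remark 1 settles the constant case.

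The companion result evaluates the bound.

**Theorem B** (dimension formula, [Au, Theorem 1.1]). *Let $e_x$ be the elliptic order of $x\in\Gamma\backslash\mathbb H$. Then*
$$\dim H=\dim\mathcal E_k+2\dim\mathcal S_k+\sum_{x\in S\cap(\Gamma\backslash\mathbb H)}\mu_k(e_x),$$
*where*
$$\mu_k(e)=\left\lfloor\frac{(2-k)(e-1)}{2e}\right\rfloor-\left\lfloor\frac{(2-k)(e-1)}{2e}-\frac{k-1}{e}\right\rfloor .$$

### Previous work

To my knowledge, the only earlier proof of Theorem A is Au's [Au, §§4–5]. He first proves Theorem B. For this he uses divisors with fractional coefficients, a local analysis at elliptic points, Riemann–Roch, and Shimura's degree and dimension formulas. Those formulas require separate cases for weight two, even weight and odd weight, and they distinguish regular from irregular cusps. He then applies Riemann–Roch again to compute the dimension of a cokernel of $t^{-n}D^mt^n$ over $\mathbb C(n)$, and matches the answer with Theorem B.

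The quotient $H$ and its variants had been studied before. See [KS] for poles at the cusps, [Ma] for level one, [BDM] for genus zero, and [BF, ALS] for the de Rham interpretation with interior poles. General theory also predicts a result like Theorem A. Holonomic functions have telescopers [Ze], and a theorem of Loeser and Sabbah expresses the rank of a Mellin transform as an Euler characteristic (see [BBKP, Appendix B]). We use none of these results.

### What is new

The theorems are Au's. The contribution here is a simpler proof.

Put $a=Dt/t$. The operator
$$t^{-n}D^mt^n=(D+na)^m=D^m+\dots+n^ma^m$$
maps a finite-dimensional space $V$ of forms of weight $2-k$ to a finite-dimensional space $W$ of forms of weight $k$. We never compute $\dim V$ or $\dim W$. We read their difference from the two ends of this polynomial.

- The constant term $D^m$ shows that $\dim W-\dim V$ increases to $\dim H-\delta$ as the permitted pole orders grow.
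- The leading term is multiplication by $a^m$. It shows that $\dim W-\dim V$ stays bounded, because $a$ has finitely many zeros.

The second observation is what replaces Riemann–Roch. The proof of Theorem A then needs no dimension formula, no fractional divisors and no auxiliary forms. Elliptic points, irregular cusps and odd weights need no separate treatment. Section 2 contains the whole proof.

We keep from [Au] the operator $(D+na)^m$, the truncation by pole order and the final linear dependence, and we prove everything we need about them. Finding a telescoper by counting unknowns and equations is classical [AZ]. Degenerating a twisted differential to a multiplication operator is a familiar idea in Morse theory [Wi] and in twisted cohomology [MT]. Here it is applied to Bol's operator.

Section 4 proves Theorem B. It uses the classical Riemann–Roch theorem, but not the dimension formulas for modular forms.

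## 2. Proof of Theorem A

For each $x\in X$ we fix a variable $z$ in which to expand forms, and a number $\epsilon_x$.

- If $x$ is not a cusp, choose $\tau_x\in\mathbb H$ above $x$. Expand $f$ in $z=\tau-\tau_x$, and put $\epsilon_x=1$.
- If $x$ is a cusp, choose $\sigma\in\mathrm{SL}_2(\mathbb Z)$ with $\sigma\infty$ above $x$, and any integer $w\ge1$ with $\sigma\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)\sigma^{-1}\in\Gamma$. Expand $f|\sigma$ in $z=e^{2\pi i\tau/w}$, and put $\epsilon_x=0$.

Let $\operatorname{ord}_xf$ be the order in $z$ of this Laurent series. It is additive on products. Since $X$ is compact, a nonzero meromorphic form has order $0$ at all but finitely many $x$.

On expansions of forms of weight $2-k$, the operator $D^m$ acts as a nonzero multiple of $(d/dz)^m$ if $x$ is not a cusp. At a cusp it acts as a nonzero multiple of $(z\,d/dz)^m$, by Bol's identity. Neither operator kills a negative power of $z$. So for $h\in\mathcal M_{2-k}^S$,
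$$\operatorname{ord}_x(D^mh)\ \ge\ \operatorname{ord}_xh-m\epsilon_x,\qquad\text{with equality if }\operatorname{ord}_xh<0. \tag{1}$$

For an integer $N\ge0$, put
$$\begin{aligned}
V_N&=\{h\in\mathcal M_{2-k}^S:\ \operatorname{ord}_xh\ge-N\text{ for all }x\in S\},\\
W_N&=\{f\in\mathcal M_k^S:\ \operatorname{ord}_xf\ge-N-m\epsilon_x\text{ for all }x\in S\}.
\end{aligned}$$
These spaces are finite-dimensional. Indeed, dividing such a space by one of its nonzero elements gives meromorphic functions on $X$ with poles of bounded order in a fixed finite set. As $X$ is compact, these functions are determined up to constants by their principal parts. Define
$$r_N=\dim W_N-\dim V_N .$$

**Step 1: the constant term.** *The sequence $r_N$ is nondecreasing, and*
$$\sup_N r_N=\dim H-\delta , \tag{2}$$
*where for the moment both sides may be infinite.*

By (1), a form $h\in\mathcal M_{2-k}^S$ lies in $V_N$ if and only if $D^mh$ lies in $W_N$. Hence the image of $W_N$ in $H$ is $W_N/D^mV_N$.

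A form killed by $D^m$ is a periodic polynomial in $\tau$, hence a constant. Nonzero constants are modular only in weight $0$. So the kernel of $D^m$ on $V_N$ has dimension $\delta$, and the image of $W_N$ in $H$ has dimension $r_N+\delta$. These images increase with $N$ and exhaust $H$, which proves (2).

**Step 2: the polynomial family.** The function $a=Dt/t$ is a meromorphic form of weight $2$. It is nonzero because $t$ is nonconstant. Define operators $T_i$, independent of $n$, by
$$T(n)=(D+na)^m=T_0+nT_1+\dots+n^mT_m .$$
Then $T_0=D^m$, and $T_m$ is multiplication by $a^m$. We claim that *every $T_i$ maps $V_N$ into $W_N$.*

For $n\in\mathbb Z$ we have $t^{-n}D(t^nh)=(D+na)h$, and therefore
$$T(n)h=t^{-n}D^m(t^nh). \tag{3}$$
Both $t$ and $t^{-1}$ lie in $\mathcal M_0^S$. So (1), applied to $t^nh$, gives $T(n)V_N\subset W_N$. By Lagrange interpolation, each $T_i$ is a linear combination of $T(0),\dots,T(m)$. The claim follows.

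**Step 3: the leading term.** *The sequence $r_N$ is nonnegative and bounded.*

Multiplication by $a^m$ embeds $V_N$ in $W_N$, so $r_N$ is the codimension of $a^mV_N$ in $W_N$. Put
$$\zeta_x=\begin{cases}\operatorname{ord}_xa+\epsilon_x,&x\in S,\\ \operatorname{ord}_xa,&x\notin S.\end{cases}$$
Only finitely many $\zeta_x$ are nonzero. All are nonnegative, since $a$ is the logarithmic derivative of a function with no zeros or poles outside $S$.

Let $f\in W_N$. The form $f/a^m$ has weight $k-2m=2-k$. It lies in $V_N$ exactly when
$$\operatorname{ord}_xf\ge(-N-m\epsilon_x)+m\zeta_x\quad(x\in S),\qquad\quad \operatorname{ord}_xf\ge m\zeta_x\quad(x\notin S).$$
Compared with the definition of $W_N$, this asks that $m\zeta_x$ further coefficients of $f$ vanish at each $x$. Hence
$$0\le r_N\le m\sum_{x\in X}\zeta_x , \tag{4}$$
and the right side does not depend on $N$.

**Step 4: counting.** By (2) and (4), $r=\dim H-\delta$ is finite and nonnegative, and $r_N=r$ for all large $N$. Take such an $N$, large enough that also $g,tg,\dots,t^rg\in W_N$. Let $h_1,\dots,h_v$ be a basis of $V_N$, so that $\dim W_N=r+v$.

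Treat $n$ as an indeterminate. By Step 2, the $r+v+1$ elements
$$g,\ tg,\ \dots,\ t^rg,\qquad T(n)h_1,\ \dots,\ T(n)h_v$$
lie in $W_N\otimes\mathbb C[n]$, a free module of rank $r+v$. So there are $p_j,c_i\in\mathbb C[n]$, not all zero, with
$$\sum_{j=0}^rp_j(n)\,t^jg=T(n)R_n,\qquad\text{where } R_n=\sum_{i=1}^vc_i(n)h_i. \tag{5}$$

If every $p_j$ were zero, we would have $R_n\ne0$ and $T(n)R_n=0$. This is impossible, because the leading coefficient of $T(n)R_n$ as a polynomial in $n$ is $a^m$ times that of $R_n$.

Finally, specialize $n$ to an integer, multiply (5) by $t^n$, and use (3). This proves Theorem A. ∎

## 3. Remarks

**Remark 1 (constant $t$).** If $t$ is a nonzero constant, then $\mathbf S_n-t$ is a telescoper with $R_n=0$. If moreover $H=0$, then $\mathbf L=1$ is a telescoper. So the order bound holds for constant $t$ too, unless $k=2$ and $\dim H\le1$.

In that remaining case the bound is false. If $H=0$, it asks for a nonzero operator of negative order. If $\dim H=1$, it asks for order $0$, which forces the class of $g$ in $H$ to vanish.

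**Remark 2 (characters).** Suppose that $\Gamma$ is normal of finite index in a group $\Gamma'\subset\mathrm{SL}_2(\mathbb R)$ that preserves $S$ and $t$. Fix an irreducible representation $\chi$ of $\Gamma'/\Gamma$. The operator $D^m$, and multiplication by $t^{\pm1}$ and $a^{\pm1}$, commute with the action of $\Gamma'$.

Section 2 therefore applies unchanged when every space of forms is intersected with the $\chi$-isotypic forms. Here $\delta$ becomes $1$ if $k=2$ and $\chi$ is trivial, and $0$ otherwise. This proves the version with character [Au, Theorem 8.1].

**Remark 3 (an explicit bound).** Inequality (4) bounds the order without any knowledge of $H$. For example, let $\Gamma=\Gamma_1(6)$, let $S$ be its four cusps, and let each $w$ be the cusp width. Then $a$ is a holomorphic form of weight $2$, and it has two zeros by the valence formula. So $r\le2(k-1)$. For $k=4$ this gives $6$, which is the exact value of $\dim H$.

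## 4. Proof of Theorem B

Step 1 made no use of $t$, so (2) holds for every $S$. It remains to evaluate $r_N$ for large $N$. We use the following textbook facts [Sh, Chapters 1–2].

**(a) Riemann–Roch.** For an integral divisor $A$ on $X$, let $\ell(A)$ be the dimension of the space of functions with divisor $\ge-A$. Let $i(A)$ be the dimension of the space of differentials with divisor $\ge A$. Then $\ell(A)-i(A)-\deg A$ is independent of $A$, and $i(A)=0$ when $\deg A$ is large.

**(b)** There is a nonzero meromorphic form $\theta_j$ of each even weight $j$. If $-I\notin\Gamma$, there is one of each odd weight as well, and all elliptic orders are odd. The map $F\mapsto F\,d\tau$ identifies meromorphic forms of weight $2$ with meromorphic differentials on $X$.

**(c)** We have $\dim\mathcal M_k=\dim\mathcal E_k+\dim\mathcal S_k$, $\ \dim\mathcal M_{2-k}=\delta$, and $\mathcal S_{2-k}=0$.

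For every $x\in X$, let $e_x$ be the local degree of the map from the $z$-disc to $X$. Away from the cusps this is the elliptic order. Let $\nu_x$ denote the usual order at $x$ of a function or differential on $X$.

A local coordinate on $X$ is $z^{e_x}$ times a unit, and $d\tau$ is a constant multiple of $z^{\epsilon_x-1}dz$. So for a function $\varphi$ and a form $F$ of weight $2$,
$$\operatorname{ord}_x\varphi=e_x\nu_x(\varphi),\qquad \operatorname{ord}_xF+\epsilon_x=e_x\bigl(\nu_x(F\,d\tau)+1\bigr). \tag{6}$$
Put $b_j(x)=\operatorname{ord}_x\theta_j$.

**Lemma.** *Let $j\in\{k,2-k\}$, and let $c_x$, for $x\in S$, be sufficiently large integers. The space of $f\in\mathcal M_j^S$ with $\operatorname{ord}_xf\ge-c_x$ for all $x\in S$ has dimension*
$$\dim\mathcal M_j-\dim\mathcal S_{2-j}+\sum_{x\in S}\left(\left\lfloor\frac{b_j(x)+c_x}{e_x}\right\rfloor-\left\lfloor\frac{b_j(x)}{e_x}\right\rfloor\right).$$

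*Proof.* Put $c_x=0$ for $x\notin S$, and let
$$A_c=\sum_{x\in X}\left\lfloor\frac{b_j(x)+c_x}{e_x}\right\rfloor x,\qquad A_0=\sum_{x\in X}\left\lfloor\frac{b_j(x)}{e_x}\right\rfloor x .$$
Write $f=\varphi\theta_j$. By (6), the required dimension is $\ell(A_c)$, and $\dim\mathcal M_j=\ell(A_0)$.

The map $u\mapsto\omega=u\theta_j\,d\tau$ is an isomorphism from meromorphic forms of weight $2-j$ to meromorphic differentials. The form $u$ is a cusp form exactly when $\operatorname{ord}_xu+\epsilon_x>0$ for all $x$. By (6), this says that $e_x(\nu_x(\omega)+1)>b_j(x)$, that is, $\nu_x(\omega)\ge\lfloor b_j(x)/e_x\rfloor$. Hence $\dim\mathcal S_{2-j}=i(A_0)$.

By (a), $\ell(A_c)=\ell(A_0)-i(A_0)+\deg(A_c-A_0)$, which is the assertion. ∎

By (6), the order at $x$ of a nonzero form, taken modulo $e_x$, depends only on its weight. This residue is additive in the weight and equals $-\epsilon_x$ in weight $2$. Write $b_x=b_{2-k}(x)$. Since $k=(2-k)+2m$, we get
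$$b_k(x)\equiv b_x-m\epsilon_x\pmod{e_x}.$$

Each summand in the Lemma depends only on $b_j(x)$ modulo $e_x$. So for large $N$, the Lemma and (c) give
$$\begin{aligned}
\dim W_N&=\dim\mathcal M_k+\sum_{x\in S}\left(\left\lfloor\frac{b_x+N}{e_x}\right\rfloor-\left\lfloor\frac{b_x-m\epsilon_x}{e_x}\right\rfloor\right),\\
\dim V_N&=\delta-\dim\mathcal S_k+\sum_{x\in S}\left(\left\lfloor\frac{b_x+N}{e_x}\right\rfloor-\left\lfloor\frac{b_x}{e_x}\right\rfloor\right).
\end{aligned}$$
Subtracting and using (2), we obtain
$$\dim H=\dim\mathcal E_k+2\dim\mathcal S_k+\sum_{x\in S}\left(\left\lfloor\frac{b_x}{e_x}\right\rfloor-\left\lfloor\frac{b_x-m\epsilon_x}{e_x}\right\rfloor\right).$$

The cusps contribute $0$ to the sum. At any other point we have $b_2(x)\equiv e_x-1$, and therefore
$$b_x\equiv\frac{(2-k)(e_x-1)}2\pmod{e_x}.$$
For even $k$ this is additivity in the weight. For odd $k$, additivity gives $2b_x\equiv(2-k)(e_x-1)$, and we may divide by $2$ because $e_x$ is odd. The summand at $x$ is thus $\mu_k(e_x)$. This proves Theorem B. ∎
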